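\documentclass[11pt,a4paper,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Aharonov-Bohm Effect on Noncommutative Plane: The Coherent State Approach to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the Aharonov-Bohm amplitude of the coherent state approach to all loop orders, for every flux $0<|\alpha|<1$. We prove that the commutative limit exists for each fixed value of the quartic coupling, zero included. The logarithms of perturbation theory add up to a correction of order $(\theta{\bf p}^2)^{|\alpha|}$, whose coefficient is obtained, together with the two exact critical couplings, from convergent series. The correction of order $\theta{\bf p}^2$ is found in closed form, and all remainders are bounded.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question about field theories on noncommutative spaces is whether they return to their ordinary counterparts when the parameter $\theta$ goes to zero. The Aharonov-Bohm (AB) effect \cite{AB} is a good test, since it is solvable at $\theta=0$ and is sensitive to short distances. In field theory it is described by a nonrelativistic scalar coupled to a Chern-Simons (CS) field. The commutative model needs a quartic counterterm and is scale invariant at two critical couplings \cite{Lozano}. Its renormalized series has been summed \cite{KimLee}, and reproduces the self-adjoint extensions of the AB Hamiltonian \cite{Manuel,Amelino}. For local regularizations, such as a flux tube of finite radius, it is also known that the regular AB solution is the generic limit, that the other extensions require tuning, and that the corrections scale with a power fixed by the flux \cite{Hagen,KimLee,Tamura,Komargodski}.

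Less is known on the noncommutative plane. With the Moyal product, an external solenoid has been treated to first order in $\theta$ \cite{Chaichian,Falomir}, the CS theory to one loop \cite{Anacleto}, and the quartic interaction alone exactly \cite{Bak}. In the coherent state approach \cite{Spallucci}, Anacleto, Nascimento and Petrov \cite{ANP} computed the one-loop amplitude. They found that it is ultraviolet finite but contains $\ln\bar\theta$, where $\bar\theta=\theta{\bf p}^2$, and concluded that a smooth commutative limit requires a quartic self-interaction. To our knowledge this model has not been taken beyond one loop. The results for local regularizations do not cover it. The Gaussian factors on the matter lines make the interaction nonlocal and change it at all distances, so there is no exterior region in which the wave function is known.

Here we treat the two-particle sector of that model without expanding in the couplings, for any flux $\alpha=g^2/2\pi\kappa$ with $0<|\alpha|<1$. We show that the logarithmic singularity is produced by truncating the loop expansion. The full amplitude has a commutative limit for every fixed quartic coupling. This limit is the regular AB amplitude except at one attractive value of the coupling, and in particular when there is no quartic term. The leading correction is isotropic and of order $\bar\theta^{|\alpha|}$, and it vanishes at exactly one other coupling. We determine both critical couplings, the coefficient of $\bar\theta^{|\alpha|}$, and the full angular dependence at order $\bar\theta$. The results are Eqs. (\ref{crit}) and (\ref{main1})--(\ref{forward}).

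Section II recalls the coherent state rules and fixes the notation. In Sec. III we sum the loop expansion and compare the outcome with earlier calculations. Section IV contains our comments.

\section{Coherent State Approach}

On the plane $[\hat q_1,\hat q_2]=i\theta$, functions of the coordinates are replaced by their mean values in eigenstates of $\hat q_1+i\hat q_2$ \cite{Spallucci}. We take the resulting Feynman rules from Ref. \cite{ANP}: a propagator with spatial momentum ${\bf k}$ is multiplied by $e^{-\theta{\bf k}^2/2}$, and the vertices keep their commutative form. We use units in which $\theta=1$. Then $\bar\theta=p^2$, with $p$ the center-of-mass momentum, and the commutative limit is $p\to0$.

In position space the damping factor is the operator $S=e^{\Delta/2}$. It is the convolution with $\omega/2\pi$, where $\omega=e^{-r^2/2}$. We use polar coordinates $(r,\vartheta)$ and write
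\begin{equation}
\langle f_1,f_2\rangle=\int\frac{d^2r}{2\pi}\,\bar f_1f_2,\qquad
\langle r\rangle=\sqrt{1+r^2},\qquad \|f\|_s=\|\langle r\rangle^sf\|,
\end{equation}
with $L^2_s$ the corresponding space. The notation $f=O_*(W)$ means that $|\nabla^jf|\le C_jWr^{-j}$ for all $j$, and similarly for functions of $k$. Constants never depend on $p$.

Under a translation by ${\bf r}'$, the weights $\langle r\rangle$ and $1+p\langle r\rangle$ change at most by a factor $1+r'$ if $p\le1$. Hence the operators $e^{t\Delta/2}$, $0\le t\le1$, are uniformly bounded on each $L^2_s$. Up to a constant, they also preserve pointwise bounds by products of powers of these weights. Writing $f({\bf r}-{\bf r}')-f({\bf r})$ as an integral of $\nabla f$ gives
\begin{equation}\label{S1}
\|(S-1)f\|_s\le C\|\nabla f\|_s .
\end{equation}
For $X=\Delta$ or $X=\Delta+p^2$ we shall also use Taylor's formula,
\begin{equation}\label{taylor}
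e^{X/2}=1+\frac12\int_0^1dt\,e^{tX/2}X=1+\frac X2+\frac14\int_0^1dt\,(1-t)e^{tX/2}X^2 .
\end{equation}

\section{Noncommutative Theory to All Orders}

The model is defined by
\begin{equation}
{\cal L}=\frac\kappa2\epsilon^{ij}(A_0F_{ij}-A_i\partial_tA_j)+i\phi^\dagger D_t\phi-\frac1{2m}|{\bf D}\phi|^2-\frac{\lambda_0}4\phi^\dagger\phi^\dagger\phi\phi,
\end{equation}
with $D_\mu=\partial_\mu+igA_\mu$, in the Coulomb gauge. The dimensionless couplings are
\begin{equation}
\alpha=\frac{g^2}{2\pi\kappa},\qquad c=\frac{m\lambda_0}{4\pi}.
\end{equation}
A reflection reverses both $\alpha$ and the scattering angle $\varphi$, so we fix $0<\alpha<1$. Constants may depend on $\alpha$ and on a bound for $|c|$.

We first reduce the graphs to ladders, as in the commutative theory \cite{KimLee}. The gauge propagator is instantaneous and joins $A_0$ only to $A_i$. Vertices linked by gauge lines therefore form equal-time clusters of two kinds: a density vertex with a current vertex, or two density vertices with a seagull vertex. We discard self-contractions, that is, equal-time matter loops and gauge lines which return to the matter line they left. This rule is part of the definition of the model, and it gives the one-loop graphs kept in Ref. \cite{ANP}. Since matter propagators are retarded, the remaining matter loops and all crossed graphs vanish.

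What is left are ladders whose rungs are the single exchange, the triangle and the quartic vertex. With ${\bf q}={\bf p}'-{\bf p}$, these add up to $-U/m$, where
\begin{equation}\label{rung}
U({\bf p}',{\bf p})=4\pi i\alpha\frac{{\bf p}\wedge{\bf p}'}{q^2}e^{-q^2/2}
+\alpha^2\!\int\! d^2k\,\frac{({\bf k}-{\bf p}')\cdot({\bf k}-{\bf p})}{({\bf k}-{\bf p}')^2({\bf k}-{\bf p})^2}
e^{-[({\bf k}-{\bf p}')^2+k^2+({\bf k}-{\bf p})^2]/2}+2\pi c .
\end{equation}
This is the plane wave matrix element of
\begin{equation}
U=2{\bf a}\cdot{\bf P}+{\bf a}\cdot S\,{\bf a}+2\pi c\,\delta^2({\bf r}),\qquad
{\bf a}=\alpha\, r\rho\,{\bf e}_\vartheta,\qquad \rho=\frac{1-e^{-r^2/2}}{r^2},
\end{equation}
with ${\bf P}=-i\nabla$. After the energy integrations the ladder sum obeys $T=U-US^2(P^2-p^2-i0)^{-1}T$. The amputated four-point function is $-[T({\bf p}',{\bf p})+T(-{\bf p}',{\bf p})]/m$, and its lowest terms are the tree, triangle, bubble and box integrals of Ref. \cite{ANP}.

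The matter propagator has residue $Z=e^{-\bar\theta/2}$, so the scattering amplitude ${\cal A}$ is $Z^2$ times the amputated function. It is thus given by $STS$, which is the $T$ matrix of the Hermitian operator
\begin{equation}\label{h}
h=-\Delta+V,\qquad V=SUS=S(2\alpha\ell\rho+{\bf a}\cdot S\,{\bf a})S+c\,\omega\langle\omega,\cdot\,\rangle .
\end{equation}
Here $\ell$ is the angular momentum, which is even for identical bosons. In terms of the phase shifts of $h$,
\begin{equation}\label{pw}
{\cal A}(\varphi)=\frac4{im}\sum_{\ell\ {\rm even}}(e^{2i\delta_\ell}-1)e^{i\ell\varphi},\qquad 0<\varphi<\pi,
\end{equation}
where the sum is taken in the Abel sense, as usual in AB scattering. The Gaussian factors prevent $h$ from being a covariant Laplacian. It is nevertheless nonnegative for $c\ge0$, because
\begin{equation}\label{pos}
h={\bf P}\cdot(1-S){\bf P}+({\bf P}+{\bf a}S)^\dagger\cdot S\,({\bf P}+{\bf a}S)+c\,\omega\langle\omega,\cdot\,\rangle .
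\end{equation}

We next specify how the ladders are summed in one partial wave. Put
\begin{equation}
n=1+|\ell|,\quad \nu=|\ell+\alpha|,\quad \beta=\nu^2-\ell^2,\quad h_\nu=-\Delta+\frac\beta{r^2},\quad
\delta^{AB}_\ell=\frac\pi2(|\ell|-\nu).
\end{equation}
The operator $V$ maps $L^2_s$ to $L^2_{s+2}$ with norm at most $Cn$. If $\psi\in L^2_{-1}$ and $(h-p^2)\psi\in L^2_1$, variation of constants gives $\sqrt r\psi=a_+e^{ipr}+a_-e^{-ipr}+o(r^{-1/2})$ for the radial part, and this relation may be differentiated once. We call $\psi$ outgoing if $a_-=0$.

The free outgoing Green function $G_0$ has the kernel $\frac{i\pi}2J_{|\ell|}(pr_<)H^{(1)}_{|\ell|}(pr_>)$, which is Hilbert-Schmidt from $L^2_1$ to $L^2_{-1}$. The ladder series therefore converges at small couplings, and its analytic continuation is given by $(1+G_0V)^{-1}$ wherever this inverse exists. In that case $(h-p^2)\psi=f$ has a unique outgoing solution $\psi=Gf$. We write $\|G\|$ for the norm from $L^2_1$ to $L^2_{-1}$.

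Let $\Phi$ be a trial function with a real radial part which behaves as $(2/\pi pr)^{1/2}\cos(pr-\frac\pi2|\ell|-\frac\pi4+\delta^0)$, and let $R=(h-p^2)\Phi\in L^2_1$. Then $\Phi-GR$ is an exact scattering solution. Green's formula for the pair $\Phi$, $GR$ gives the Kohn-Kato identity \cite{Kohn},
$e^{2i(\delta_\ell-\delta^0)}=1-i\pi[\langle\Phi,R\rangle-\langle R,GR\rangle]$. Hence, modulo $\pi$,
\begin{equation}\label{kohn}
\delta_\ell=\delta^0-\frac\pi2\langle\Phi,R\rangle+O\big(\|G\|\,\|R\|_1^2+\langle\Phi,R\rangle^2\big).
\end{equation}

To use this formula we need a bound on $G$. We claim that for fixed $c\ge0$ there is a $p_0>0$ such that $G$ exists and
\begin{equation}\label{G}
\|G\|\le C/n\qquad\mbox{for all even $\ell$ and all }0<p\le p_0 .
\end{equation}
For $h_\nu$ the corresponding bound follows from the multiplier method of Ref. \cite{Burq}. Let $\psi$ be outgoing and vanish near $r=0$, let $(h_\nu-p^2)\psi=f$, and put $v=e^{-ipr}\sqrt r\psi$. Then $-v''-2ipv'+(\nu^2-\frac14)v/r^2=e^{-ipr}\sqrt rf$. We multiply by $2r\bar v'$ and integrate the real part. The boundary terms vanish because $v'=o(r^{-1/2})$, and so
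\begin{equation}
\int|v'|^2dr+\Big(\nu^2-\frac14\Big)\int\frac{|v|^2}{r^2}dr\le2\|rf\|\Big(\int|v'|^2dr\Big)^{1/2}.
\end{equation}
With Hardy's inequality $\int|v|^2r^{-2}dr\le4\int|v'|^2dr$, this yields
\begin{equation}\label{burq}
\|\psi/r\|\le\max(2/\nu,1/\nu^2)\,\|rf\| .
\end{equation}

Now let $\psi$ be outgoing with $(h-p^2)\psi=f$. Fix a smooth cutoff $\eta(r)$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Removing the factors $S$ from $V$ one at a time with (\ref{S1}), we get $\|\eta(V-\beta/r^2)\psi\|_1\le Cn(\|\nabla\psi\|_{-1}+\|\psi\|_{-2})$. Applying (\ref{burq}) to $\eta\psi$ then gives the first inequality below. The second follows on pairing the equation with $\langle r\rangle^{-2}\psi$:
\begin{align}
\|\psi\|_{-1}&\le C\big(\|f\|_1/n+\|\nabla\psi\|_{-1}+\|\psi\|_{-2}\big),\label{ap1}\\
\|\nabla\psi\|_{-1}^2&\le p^2\|\psi\|_{-1}^2+Cn\|\psi\|_{-2}^2+\|f\|_1\|\psi\|_{-2}.\label{ap2}
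\end{align}

Suppose that there were a sequence with $p\to0$, $\|\psi\|_{-1}=1$ and $\|f\|_1/n\to0$. Passing to a subsequence, either $|\ell|\to\infty$ or $\ell$ is fixed. In the first case we insert $|\ell|\,\|\psi\|_{-2}\le\|\nabla\psi\|_{-1}$ in (\ref{ap2}) and find that both of these norms tend to zero, which contradicts (\ref{ap1}).

In the second case $\|\nabla\psi\|_{-1}$ is bounded. By Rellich's theorem a subsequence converges in $L^2_{-2}$ to some $\psi_*\in L^2_{-1}$ with $h\psi_*=0$. Pairing this equation with $[1-\eta(\epsilon r)]\psi_*$ and letting $\epsilon\to0$ gives $\|\nabla\psi_*\|^2+\langle\psi_*,V\psi_*\rangle=0$. By (\ref{pos}), $\psi_*$ is constant, and the only constant in $L^2_{-1}$ is zero. Then (\ref{ap2}) again contradicts (\ref{ap1}). This proves the estimate $\|\psi\|_{-1}\le C\|f\|_1/n$, and (\ref{G}) follows from the Fredholm alternative.

We turn to the $s$ wave at zero energy, which determines the critical couplings. Define
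\begin{equation}
{\cal H}f=\int_0^\infty f(k)J_1(kr)\,dk,\qquad {\cal H}_0f=\int_0^\infty f(k)J_0(kr)\,k\,dk,\qquad x=\frac{k^2}2 .
\end{equation}
Weber's integral $\int_0^\infty e^{-r^2/2}J_1(kr)J_1(qr)r\,dr=e^{-(k^2+q^2)/2}I_1(kq)$ \cite{Watson} gives $\omega\,{\cal H}f={\cal H}Lf$, where, in the variable $x$,
\begin{equation}\label{L}
(Lf)(x)=\sum_{j\ge0}\frac{x^{j+1}e^{-x}}{j!\,(j+1)!}\int_0^\infty y^je^{-y}f(y)\,dy .
\end{equation}
The kernel of $L$ is positive and symmetric for the measure $dk/k=dx/2x$. Moreover, $Lf=O_*(k^2)$ at small $k$, and $Le^{-bx}=e^{-bx/(1+b)}-e^{-x}$. With a dot denoting $k\partial_k$, consider the system
\begin{equation}\label{sys}
\dot z=-e^{-k^2}Y,\qquad \dot Y=-\alpha^2Nz,\qquad N=(1-L)e^{-x}(1-L).
\end{equation}
We shall solve it first and then show that it gives the solutions of $hu=0$.

Integration from $k=\infty$ leads to the two series
\begin{equation}\label{series}
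z_0=\sum_{j\ge0}\alpha^{2j}{\cal T}^j1,\qquad z_1=\frac12\sum_{j\ge0}\alpha^{2j}{\cal T}^jE_1(k^2),\qquad
{\cal T}f=\frac14\int_x^\infty\frac{dy}y\,e^{-2y}\int_y^\infty\frac{dy'}{y'}\,Nf,
\end{equation}
where $E_1$ is the exponential integral. Their values at infinity are $(z_0,Y_0)=(1,0)$ and $(z_1,Y_1)=(0,1)$. Since $N1=e^{-2x}+e^{-x}-e^{-2x/3}$, both ${\cal T}1$ and $E_1(k^2)$ are bounded by a multiple of $x^{-2/3}$. It is therefore enough to show that ${\cal T}$ contracts this bound.

Put $\Gamma_0=\Gamma(1/3)<2.68$. From (\ref{L}),
\begin{equation}
Lx^{-2/3}=\Gamma_0\,xe^{-x}\,{}_1F_1(\tfrac13;2;x)\le\frac{\Gamma_0}6\,x\,(1+5e^{-x}),
\end{equation}
because $(1/3)_j/(2)_j\le1/6$ for $j\ge1$. The maximum of $x^{2/3}e^{-bx}$ is $[2/(3eb)]^{2/3}$, which is less than $0.623$, $0.300$ and $0.247$ for $b=\frac12$, $\frac32$ and $2$. The first two values give $x^{2/3}Lx^{-2/3}\le0.95\,xe^{x/2}\le e^x-1$.

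Thus $|f|\le x^{-2/3}$ implies $e^{-x}|(1-L)f|\le x^{-2/3}$, and so $|Nf|\le(1+L)x^{-2/3}$. By the symmetry of $L$, $\int_0^\infty Lx^{-2/3}dx/x=\int_0^\infty x^{-5/3}(1-e^{-x})dx=\frac32\Gamma_0$. The third value gives $e^{-2y}(1+\Gamma_0y^{2/3})<\frac53$, and we obtain
\begin{equation}
|{\cal T}f|\le\frac38\int_x^\infty\frac{dy}y\,e^{-2y}(y^{-2/3}+\Gamma_0)\le\frac{15}{16}\,x^{-2/3}.
\end{equation}
The series (\ref{series}) thus converge for all complex $|\alpha|\le1$. By (\ref{L}) and (\ref{sys}), $z$ and $Y$ are smooth for $k>0$, and all their derivatives decrease rapidly at infinity.

To find their behavior at small $k$, note that for $\mu=\pm\alpha$
\begin{equation}\label{flow}
k\partial_k\big[k^\mu(Y+\mu z)\big]=k^\mu\big[\mu(1-e^{-k^2})Y+\mu^2(1-N)z\big],
\end{equation}
and that $(1-N)z=(1-e^{-x})z+O_*(k^2)$. If $z,Y=O(k^{-\sigma})$ with $0\le\sigma\le4/3$, then $(1-e^{-k^2})Y$ and $(1-N)z$ are $O(k^{2-\sigma})$. We know this for $\sigma=4/3$. Hence, for $k\le1$, (\ref{sys}) is the system $\dot z=-Y$, $\dot Y=-\alpha^2z$ with bounded sources. Variation of constants improves the bound to any $\sigma>|\alpha|$, locally uniformly in complex $\alpha$, and to $\sigma=\alpha$ for real $\alpha>0$. It now follows from (\ref{flow}) that the limits
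\begin{equation}\label{F}
F_i(\mu)=\lim_{k\to0}k^\mu(Y_i+\mu z_i)\big|_{\alpha^2=\mu^2},\qquad i=0,1,
\end{equation}
exist locally uniformly and are analytic in the disk $|\mu|<1$.

For the combination $z=z_0+cz_1$, with $F=F_0+cF_1$, integration of (\ref{flow}) from $k=0$ gives
\begin{equation}\label{smallk}
Y\pm\alpha z=F(\pm\alpha)k^{\mp\alpha}+O_*\big(|F(\alpha)|k^{2-\alpha}+k^2\big).
\end{equation}
The form of the remainder follows by linearity, since a solution with $F(\alpha)=0$ is bounded and admits $\sigma=0$. The bounds on the derivatives follow by differentiating (\ref{flow}).

Two properties of the $F_i$ are needed. First, $k\partial_k(z_0Y_1-z_1Y_0)=\alpha^2(z_1Nz_0-z_0Nz_1)$ integrates to zero by the symmetry of $L$. Comparing $k=0$ with $k=\infty$,
\begin{equation}\label{wr}
F_0(\alpha)F_1(-\alpha)-F_0(-\alpha)F_1(\alpha)=2\alpha .
\end{equation}
Second, $F_1$ has no real zero in the disk. To see this, take $z=z_1$ and integrate $k\partial_k[z(Y-\alpha z)]$:
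\begin{equation}\label{energy}
\frac{F_1(\alpha)F_1(-\alpha)}{2\alpha}=\int_0^\infty\frac{dx}{2x}\Big[(\dot z+\alpha z)^2+(e^{2x}-1)\dot z^2-\alpha^2z(1-N)z\Big].
\end{equation}
By Hardy's inequality the middle term is at least $4\int x^2(\partial_xz)^2dx\ge\int z^2dx$. For the last term we use the symmetry of $L$, drop $-e^{-x}(Lz)^2$, and apply the Cauchy-Schwarz inequality to each term of (\ref{L}):
\begin{align}
\int\frac{dx}{2x}\,z(1-N)z&\le\int\frac{dx}{2x}\big[(1-e^{-x})z^2+2e^{-x}zLz\big]\nonumber\\
&\le\Big[\frac12+\sum_{j\ge0}\frac{(2j)!\;8^{-j-1/2}}{j!\,(j+1)!}\Big]\int z^2dx=\Big(\sqrt2-\frac12\Big)\int z^2dx .
\end{align}
Since $\sqrt2-\frac12<1$, (\ref{energy}) is positive. As $F_1(0)=1$, we conclude that $F_1>0$ on $(-1,1)$.

Each of $F(\mp\alpha)$ therefore vanishes at exactly one value of $c$. These are the critical couplings,
\begin{equation}\label{crit}
c_\pm=-\frac{F_0(\mp\alpha)}{F_1(\mp\alpha)},\qquad c_+-c_-=\frac{2\alpha}{F_1(\alpha)F_1(-\alpha)}>0 .
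\end{equation}
At $c=c_-$ the product $zY$ vanishes at $k=0$ and equals $c_-$ at infinity. Integrating its derivative gives $-c_-=\int[e^{2x}\dot z^2+\alpha^2e^{-x}(z-Lz)^2]dk/k$, so that $c_-<0$.

The Taylor coefficients of the $F_i$ can be read from (\ref{series}) and (\ref{F}). Using the expression for $N1$ and $E_1(k^2)=-\gamma-2\ln k+o(1)$, with $\gamma$ Euler's constant, we find
\begin{equation}
F_0(\mu)=\mu-\frac{\mu^2}2\Big(\gamma+\ln\frac32\Big)+O(\mu^3),\qquad F_1(\mu)=1-\frac{\gamma\mu}2+O(\mu^2).
\end{equation}
One more order of $c_\pm$ comes from integrating the derivative of $Y_1^2-\alpha^2z_1^2$, which gives
$F_1(\alpha)F_1(-\alpha)=1+\alpha^2\int E_1(k^2)(e^{-k^2/2}-e^{-k^2/3})dk/k+O(\alpha^4)$. Thus
\begin{equation}\label{critexp}
c_\pm=\pm\alpha+\frac{\alpha^2}2\ln\frac32\pm\frac{\alpha^3}2\Big[{\rm Li}_2\big(-\tfrac13\big)-{\rm Li}_2\big(-\tfrac12\big)\Big]+O(\alpha^4).
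\end{equation}

We now return to position space. For $z=z_0+cz_1$, with $c$ real or complex, define the smooth functions
\begin{equation}
\chi=r{\cal H}z=1+r{\cal H}(z-1),\qquad u=\chi-{\cal H}_0\big[e^{-x}(1-e^{-x})Y/k^2\big].
\end{equation}
Integration by parts and the first equation in (\ref{sys}) give $\partial_r\chi={\cal H}[e^{-2x}Y]$ and $\Delta\chi={\cal H}_0[e^{-2x}Y]$. Hence $\Delta u={\cal H}_0[e^{-x}Y]$, and (\ref{taylor}) shows that $Su=\chi$. In particular $\langle\omega,u\rangle=\chi(0)=1$. Since $S$ multiplies ${\bf e}_\vartheta J_1(kr)$ by $e^{-x}$, the second equation gives
\begin{equation}
{\bf a}\cdot S({\bf a}\chi)=\alpha^2r^{-1}{\cal H}Nz=-r^{-1}{\cal H}\dot Y={\cal H}_0[Y-c].
\end{equation}
Substituting in (\ref{h}) and using $\omega={\cal H}_0[e^{-x}]$, we obtain $hu=0$.

The Fourier transform of a function on the plane which is $O_*(k^\sigma)$, $\sigma>-2$, is $O_*(r^{-2-\sigma})$ away from the origin \cite{Stein}. We apply this to $u-\chi$ and to the remainder in (\ref{smallk}), noting that ${\bf r}\chi/r^2$ is proportional to the transform of ${\bf k}z/k^2$. The pure powers are transformed explicitly, with the result
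\begin{equation}\label{u}
u=\eta f_0+w,\qquad f_0=b_+r^\alpha+b_-r^{-\alpha},\qquad
b_\pm=\pm\frac{2^{\mp\alpha}F(\pm\alpha)}{2\alpha}\,\frac{\Gamma(1\mp\alpha/2)}{\Gamma(1\pm\alpha/2)} .
\end{equation}
Here $w$ is smooth and is $O_*(M/r^2)$ at large $r$, with $M(r)=1+|b_+|r^\alpha$. By (\ref{wr}), $|b_+|+|b_-|$ is bounded away from zero.

With these tools we can calculate the phase shifts, beginning with fixed $\ell$. Define
\begin{equation}
Qf=h(\eta f)-\eta h_\nu f,\qquad h_1=\frac12\Big\{\Delta,\frac\beta{r^2}\Big\}+\frac{\alpha^2}2\,\nabla\cdot r^{-2}\nabla .
\end{equation}
The operator $h_1$ collects the terms with one Laplacian when (\ref{taylor}) is inserted in $V$ at large $r$. We have used that ${\bf e}={\bf e}_\vartheta/r$ has harmonic components, so that ${\bf e}\cdot\Delta({\bf e}f)=\nabla\cdot r^{-2}\nabla f$.

In pointwise bounds at fixed $\ell$ we write $r$ for $\langle r\rangle$ and put $\tau=p+1/r$. Say that $f$ has weight $W$, a product of powers of $r$ and $1+pr$, if $|\nabla^jf|\le CW\tau^j$ for $j\le4$ on the support of $\eta$. For such $f$, Eq. (\ref{taylor}) gives
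\begin{equation}\label{Q}
|Qf|\le CW\tau^2r^{-2},\qquad |(Q-\eta h_1)f|\le CW\tau^4r^{-2}.
\end{equation}
The terms containing $\nabla\eta$ or $\omega$ obey both bounds, because they are compactly supported or have Gaussian decay. The function $j_\mu=\Gamma(1+\mu)(2/p)^\mu J_\mu(pr)$ has weight $r^\mu(1+pr)^{-\mu-1/2}$, and $j_\mu-r^\mu$ has weight $p^2r^{\mu+2}$.

The mean value of $h_1$ follows from the Weber-Schafheitlin integral \cite{Watson},
\begin{equation}\label{WS}
\int_0^\infty J_\nu^2(pr)\frac{dr}{r^{2j+1}}=\frac{p^{2j}(2j)!\;\Gamma(\nu-j)}{2^{2j+1}(j!)^2\,\Gamma(\nu+j+1)},\qquad\nu>j .
\end{equation}
Let $J=J_\nu(pr)e^{i\ell\vartheta}$ with $\nu>1$, and $X=\Delta+p^2$. Since $XJ=\beta J/r^2$, integration by parts gives
\begin{equation}\label{means}
\frac12\Big\langle J,\Big\{X,\frac\beta{r^2}\Big\}J\Big\rangle=\frac{\beta^2p^2}{4\nu(\nu^2-1)},\qquad
\frac12\langle J,{\bf e}\cdot X({\bf e}J)\rangle=\frac{(\beta/2-1)p^2}{4\nu(\nu^2-1)} .
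\end{equation}
Hence $-\frac\pi2\langle J,h_1J\rangle=d_\ell\,p^2$, where
\begin{align}
d_\ell&=\frac\pi2\left[\frac{\beta+\alpha^2/2}{2\nu}-\frac{\beta^2+\alpha^2(\beta/2-1)}{4\nu(\nu^2-1)}\right]
={\rm sgn}(\ell+\alpha)\Big[\frac{\pi\alpha}2-\frac{\pi\alpha^2}{16}\sum_{j=-1}^1\frac{B_j}{\ell+\alpha+j}\Big],\nonumber\\
B_0&=4-\alpha^2,\qquad B_{\pm1}=3\pm3\alpha+\alpha^2/2 .\label{d}
\end{align}
We define $d_0$ by the same formula.

For $\ell\ne0$ we have $\nu\ge2-\alpha>1$ and $\nu\ne2$. Take $\Phi=\eta J$, so that $R=QJ$. By (\ref{Q}), both $\|R\|_1^2$ and $\langle\Phi,R\rangle-\langle J,h_1J\rangle$ are bounded by $Cp^{2\nu}\int_1^{1/p}r^{2\nu-5}dr+Cp^4$. The quartic term does not act in these waves, so (\ref{kohn}) and (\ref{G}) give
\begin{equation}\label{low}
\delta_\ell=\delta_\ell^{AB}+d_\ell\,\bar\theta+O(\bar\theta^{2-\alpha}).
\end{equation}

In the $s$ wave the trial function must contain the zero-energy solution (\ref{u}). We take
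\begin{equation}
\Phi=\eta f_p+\zeta w,\qquad f_p=b_+j_\alpha+b_-j_{-\alpha},\qquad\zeta=1-\eta(pr).
\end{equation}
The function $f_p$ is proportional to $J_\alpha-\xi J_{-\alpha}$, with
\begin{equation}\label{xi}
\xi=K\,\frac{c-c_+}{c-c_-}\,\bar\theta^{\,\alpha},\qquad
K=\frac{F_1(-\alpha)}{F_1(\alpha)}\,\frac{\Gamma(1-\alpha)\,\Gamma(1+\alpha/2)^2}{\Gamma(1+\alpha)\,\Gamma(1-\alpha/2)^2}>0 .
\end{equation}
For real $c$ it is $\Phi/{\cal N}$ that has the normalization required in (\ref{kohn}). With $\tilde b_\pm=b_\pm\Gamma(1\pm\alpha)(2/p)^{\pm\alpha}$,
\begin{equation}\label{norm}
{\cal N}^2=|\tilde b_+e^{i\pi\alpha}+\tilde b_-|^2\ge C^{-1}(b_+^2p^{-2\alpha}+p^{2\alpha}),\qquad
e^{2i\delta^0}=e^{-i\pi\alpha}\frac{1-\xi e^{i\pi\alpha}}{1-\xi e^{-i\pi\alpha}} .
\end{equation}

Since $hw=-Qf_0$, the residual can be written in two ways,
\begin{equation}
R=Qf_p+(h-p^2)(\zeta w)=Q(f_p-f_0)-h[(1-\zeta)w]-p^2\zeta w .
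\end{equation}
For $pr\ge1$ the first form and (\ref{Q}) give $|R|\le Cp^2r^{-2}M(1/p)(pr)^{-1/2}$. For $pr\le1$ the second gives $|R|\le Cp^2r^{-2}M(r)$, because $(1-\zeta)w=O_*(p^2M)$. Therefore, for real or complex $c$,
\begin{equation}\label{R0}
\|R\|_1^2\le Cp^4\big(|b_+|^2p^{-2\alpha}+|\ln p|\big).
\end{equation}

For real $c$, the symmetry of $h$ gives
\begin{equation}\label{three}
\langle\Phi,R\rangle=\langle\eta f_p,Qf_p\rangle+2\langle\zeta w,Qf_p\rangle+\langle\zeta w,(h-p^2)\zeta w\rangle .
\end{equation}
At $p=0$ all three integrands are $O(r^{2\alpha-4})$, which is integrable on the plane, and the sum equals $\langle u,hu\rangle=0$. We subtract this vanishing sum from (\ref{three}). The last two terms then become
\[
2\langle\zeta w,Q(f_p-f_0)\rangle-2\langle(1-\zeta)w,Qf_0\rangle-\langle(1-\zeta)w,h(1+\zeta)w\rangle-p^2\|\zeta w\|^2 .
\]
Each integrand here is $O(p^2r^{2\alpha-4})$, so these terms are $O(p^2)$.

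The first term becomes a combination of $E_{\mu\mu'}=\langle\eta j_\mu,Qj_{\mu'}\rangle-\langle\eta r^\mu,Qr^{\mu'}\rangle$, with $\mu,\mu'=\pm\alpha$. The integrand is $O(p^2r^{\mu+\mu'-2})$ for $pr\le1$, and the region $pr\ge1$ contributes $O(p^{2-\mu-\mu'})$. Thus $E_{-\alpha,-\alpha}=O(p^2)$ and $E_{\pm\alpha,\mp\alpha}=O(p^2|\ln p|)$. In $E_{\alpha\alpha}$ the second bound in (\ref{Q}) lets us replace $Q$ by $\eta h_1$ with an error $O(p^2)$, and removing $\eta$ costs the same. We are left with
\begin{equation}
\int_0^\infty\big(j_\alpha h_1j_\alpha-r^\alpha h_1r^\alpha\big)\,r\,dr .
\end{equation}
The subtracted term is the leading power at $r=0$. This integral is therefore the analytic continuation of $\langle j_\alpha,h_1j_\alpha\rangle$ from $\alpha>1$, where (\ref{means}) applies. Altogether,
\begin{equation}\label{first}
-\frac\pi2\langle\Phi,R\rangle=d_0\,p^2\,\tilde b_+^2+O\big(p^2+p^2|b_+\ln p|\big).
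\end{equation}

We still need $G$ in the $s$ wave for couplings of either sign. Let $G^{(0)}$ be its value at $c=0$, which is bounded by (\ref{G}), and put $\Pi=\langle\omega,G^{(0)}\omega\rangle$. The quartic term has rank one, so
\begin{equation}\label{rank}
G=G^{(0)}-\frac{c}{1+c\,\Pi}\;G^{(0)}\omega\,\langle\omega,G^{(0)}\,\cdot\,\rangle .
\end{equation}
To find $\Pi$, choose the complex coupling $c_p$ for which $\xi=e^{i\pi\alpha}$, namely
$c_p=c_--e^{-i\pi\alpha}K(c_+-c_-)p^{2\alpha}+O(p^{4\alpha})$. Then $f_p\propto H^{(1)}_\alpha(pr)$, so $\Phi$ is outgoing and $\Phi=G^{(0)}(R-c_p\,\omega\langle\omega,\Phi\rangle)$. We pair this with $\omega$ and use $\langle\omega,\Phi\rangle=1+O(p^2)$, $b_+=O(p^{2\alpha})$ and (\ref{R0}):
\begin{equation}
\Pi=-1/c_p+O(p^2|\ln p|^{1/2}).
\end{equation}
It follows that $\Pi\to-1/c_-$ and $|{\rm Im}\,\Pi|\ge C^{-1}p^{2\alpha}$ at small $p$. By (\ref{rank}), $\|G\|\le Cp^{-2\alpha}$ for all real $c$, and $\|G\|$ stays bounded for fixed $c\ne c_-$. Inserting (\ref{norm}), (\ref{R0}) and (\ref{first}) in (\ref{kohn}), we arrive at
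\begin{equation}\label{swave}
\delta_0=\delta^0+\begin{cases}O(\bar\theta^{1-\alpha})&\mbox{uniformly for bounded }c,\\
d_0\,\bar\theta+O(\bar\theta^{1+\alpha}|\ln\bar\theta|)&\mbox{for fixed }c\ne c_- .\end{cases}
\end{equation}

It remains to control large $|\ell|$ uniformly. Here we expand the damping factor about the mass shell, $S=Ze^{X/2}$ with $X=\Delta+p^2$, and take
\begin{equation}
\Phi=J_{\hat\nu}(pr)e^{i\ell\vartheta},\qquad\hat\nu^2=\ell^2+\hat\beta,\qquad\hat\beta=2\alpha\ell Z^2+\alpha^2Z^3 .
\end{equation}
The difference $\hat\nu-|\ell|$ is bounded. By the relations $(\partial_r\mp\mu/r)J_\mu(pr)=\mp pJ_{\mu\pm1}(pr)$, a Cartesian derivative of $\Phi$ then produces either a factor $p$ with a unit shift of the order, or a bounded multiple of $1/r$. With (\ref{WS}) this gives, for large $n$,
\begin{equation}\label{bes}
\|r^{-j}\nabla^i\Phi\|\le Cp^{i+j-1}n^{1/2-j},\qquad 0\le i\le2,\quad1\le j\le5 .
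\end{equation}

Suppose that $X$ is applied $l\le2$ times to $\Phi$, interlaced with factors $\rho$ or ${\bf a}$ of total decay $\langle r\rangle^{-b}$. By induction, using $X\Phi=\hat\beta\Phi/r^2$, the result is a sum over $i\le l$ of terms $O_*(\langle r\rangle^{-b}n^{l-i}r^{i-2l})\nabla^i\Phi$. Its norm in $L^2_{b-1}$ is at most $Cp^{2l}n^{-l-1/2}$.

We now expand the exponentials in $V\Phi$ by (\ref{taylor}), so that every remainder contains two factors $X$. In the other terms we replace $\rho$ by $r^{-2}$ and ${\bf a}$ by $\alpha{\bf e}$. The differences contain $\omega$ and are bounded by (\ref{bes}) with $i+j=5$. The term without $X$ is $\hat\beta\Phi/r^2$, which cancels in $R$. Allowing for the explicit factor $\ell$ in $V$, we obtain
\begin{gather}
R=\hat h_1\Phi+R_2,\qquad\hat h_1=\frac12\Big\{X,\frac{\hat\beta}{r^2}\Big\}+\frac{\alpha^2Z^3}2\,{\bf e}\cdot X\,{\bf e},\nonumber\\
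\|\Phi\|_{-1}\le Cn^{-1/2},\qquad\|\hat h_1\Phi\|_1\le Cp^2n^{-1/2},\qquad\|R_2\|_1\le Cp^4n^{-3/2}.
\end{gather}
Equations (\ref{kohn}), (\ref{G}) and (\ref{means}) then yield
\begin{equation}\label{high}
\delta_\ell=\frac\pi2(|\ell|-\hat\nu)-\frac{\pi\bar\theta}8\,\frac{\hat\beta^2+\alpha^2Z^3(\hat\beta/2-1)}{\hat\nu(\hat\nu^2-1)}+O\Big(\frac{\bar\theta^2}{\ell^2}\Big).
\end{equation}

For each sign of $\ell$, the explicit part of (\ref{high}) is analytic in $(1/\ell,\bar\theta)$ near the origin, and its expansion in $\bar\theta$ begins with $\delta^{AB}_\ell+d_\ell\bar\theta$. Consequently,
\begin{equation}\label{tail}
e^{2i\delta_\ell}=e^{2i\delta_\ell^{AB}}(1+2i\,d_\ell\bar\theta)+\bar\theta^2\big[s_\pm+s'_\pm/\ell+O(\ell^{-2})\big],
\end{equation}
where $s_\pm$ and $s_\pm'$ are bounded and depend on $\ell$ only through its sign. The last bracket contributes $O(\bar\theta^2/\sin\varphi)$ to (\ref{pw}).

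We can now add all partial waves. We use (\ref{swave}) for $\ell=0$, (\ref{tail}) for large $|\ell|$, and (\ref{low}) for the finitely many others, together with $\sum_{j\ge0}e^{2ij\varphi}=\frac12(1+i\cot\varphi)$. For every $0<\alpha<1$, as $\bar\theta\to0$ and uniformly for bounded $\lambda_0$, the total amplitude is
\begin{equation}\label{main1}
{\cal A}(\varphi)=-\frac4m\sin\pi\alpha\left[i\cot\varphi+\frac{e^{i\pi\alpha}+\xi}{e^{i\pi\alpha}-\xi}\right]+{\cal R},\qquad
{\cal R}=O\Big(\bar\theta^{1-\alpha}+\frac{\bar\theta}{\sin\varphi}\Big),
\end{equation}
with $\xi$ given by (\ref{xi}), and $\xi=\infty$ at $c=c_-$. For fixed $c\ne c_-$ the remainder is
\begin{equation}\label{main2}
{\cal R}=\bar\theta\,{\cal A}_1(\varphi)+O\Big(\bar\theta^{1+\alpha}|\ln\bar\theta|+\bar\theta^{2-\alpha}+\frac{\bar\theta^2}{\sin\varphi}\Big).
\end{equation}
The function ${\cal A}_1$ does not depend on $\lambda_0$. In terms of the Lerch series $\Psi(b,\varphi)=\sum_{j\ge0}e^{2ij\varphi}/(2j+b)$ and the coefficients in (\ref{d}), it reads
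\begin{align}
{\cal A}_1(\varphi)={}&\frac{4\pi\alpha}m\cos\pi\alpha\,(1+i\cot\varphi)\nonumber\\
&-\frac{\pi\alpha^2}{2m}\sum_{j=-1}^1B_j\Big[e^{-i\pi\alpha}\Psi(\alpha+j,\varphi)+e^{i\pi\alpha-2i\varphi}\Psi(2-\alpha-j,-\varphi)\Big].\label{A1}
\end{align}
Finally, at fixed and sufficiently small $\bar\theta$, Eq. (\ref{high}) gives $\delta_\ell=\mp\frac\pi2\alpha e^{-\bar\theta}+{\rm const}/|\ell|+O(\ell^{-2})$ as $\ell\to\pm\infty$. The forward singularity is thus known without expanding in $\bar\theta$:
\begin{equation}\label{forward}
{\cal A}(\varphi)=-\frac{4i}m\sin\big(\pi\alpha e^{-\bar\theta}\big)\cot\varphi+O(|\ln\varphi|),\qquad\varphi\to0 .
\end{equation}

Equation (\ref{main1}) settles the commutative limit. For fixed $c\ne c_-$ we have $\xi\to0$, and ${\cal A}$ tends to the regular AB amplitude $-\frac4m\sin\pi\alpha\,(i\cot\varphi+1)$. Since $c_-<0$, this includes all $\lambda_0\ge0$. The leading correction is $-\frac8m\,\xi\,e^{-i\pi\alpha}\sin\pi\alpha$. It is exactly of order $\bar\theta^\alpha$ unless $c=c_+$, in which case the leading correction is $\bar\theta{\cal A}_1$. At $c=c_-$ the limit is the other scale invariant amplitude, $-\frac4m\sin\pi\alpha\,(i\cot\varphi-1)$.

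The bound in (\ref{main1}) is uniform, so $c$ may also depend on $\theta$. Restoring the units, hold $K(\theta\Lambda^2)^\alpha(c-c_+)/(c-c_-)=\xi_0$ fixed, with $\Lambda$ an arbitrary scale. This is a renormalization condition valid to all orders. The limit has $\xi=\xi_0(p/\Lambda)^{2\alpha}$, which is the known commutative family \cite{Manuel,Amelino,KimLee}.

The one-loop calculation of Ref. \cite{ANP} provides an independent check. Expanding the explicit term of (\ref{main1}) to second order in the couplings, with (\ref{critexp}) and $K=1+\gamma\alpha+O(\alpha^2)$, gives
\begin{equation}
-\frac{2ig^2}{m\kappa}\cot\varphi-\lambda_0+\frac{g^4}{2\pi m\kappa^2}\ln\frac32
+\frac1{8\pi m}\Big(\frac{4g^4}{\kappa^2}-m^2\lambda_0^2\Big)(\gamma+\ln\bar\theta-i\pi).
\end{equation}
This equals the sum of the individual graphs given there at leading order in $\bar\theta$, including the constant $\ln\frac32$. (The total printed in that paper has $1/4\pi m$ in place of $1/8\pi m$.) The singular logarithm is thus the first term of $\bar\theta^\alpha=1+\alpha\ln\bar\theta+\dots$.

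At order $\alpha\bar\theta$, the $\cot\varphi$ term of (\ref{A1}) is accounted for by the factor $Z^2$, which is not included in Ref. \cite{ANP}. At order $\alpha^2\bar\theta$ the angle dependent part of (\ref{A1}) is
\begin{equation}
\frac{\bar\theta g^4}{2\pi m\kappa^2}\Big[\ln(2\sin\varphi)+\frac32\cos\varphi\,\ln\tan\frac\varphi2\Big],
\end{equation}
whereas the two coefficients quoted there are $\frac12$ and $2$. The difference lies in the triangle graph. Its first correction, $\frac{\alpha^2}2\nabla\cdot r^{-2}\nabla$, multiplies $\ln q$ by $-\frac12\bar\theta\cos\varphi$. After adding the exchanged graph this gives $-\frac12\bar\theta\cos\varphi\ln\tan(\varphi/2)$, in place of the term $-\frac12\bar\theta\ln(2\sin\varphi)$ of Ref. \cite{ANP}. The two expressions have the same logarithm at small angles.

\section{Summary and comments}

We have summed the loop expansion of the AB amplitude in the coherent state approach and obtained its behavior at small $\theta$, with bounded remainders, for all $0<|\alpha|<1$. The commutative limit exists without a quartic self-interaction. The two critical couplings, which appear symmetrically at one loop, play different roles in the full theory. The coupling $c_+$ only accelerates the convergence, from $\bar\theta^{|\alpha|}$ to $\bar\theta$, while $c_-$ changes the limit.

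The form of the limiting amplitudes and the exponent $|\alpha|$ agree with what is known for local regularizations \cite{KimLee,Tamura,Komargodski}. The new results are their derivation for the nonlocal interaction (\ref{h}), the exact constants $c_\pm$ and $K$, and the terms (\ref{A1}) and (\ref{forward}).

We add three comments. First, the noncommutative corrections are not confined to short distances. A flux tube of finite radius leaves the phase shifts unchanged as $|\ell|\to\infty$. Here, by (\ref{forward}), particles passing arbitrarily far from each other see the momentum dependent flux $\alpha e^{-\theta{\bf p}^2}$. The factor stands inside the sine, so it cannot be removed by a different normalization of the external legs.

Second, the existence of the limit is not restricted to $|\alpha|<1$. The proofs of (\ref{G}) and (\ref{high}) only require $\nu>0$ in every even wave. For any such wave the trial function $\eta J$ has $\|\Phi\|_{-1}\le C$ and $\|R\|_1\to0$, by (\ref{WS}) and (\ref{Q}). Thus, for $\lambda_0\ge0$ and any flux which is not an even integer, $\delta_\ell\to\delta_\ell^{AB}$ uniformly in $\ell$.

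Third, our analysis concerns two particles in their center-of-mass frame, and the constants in the error terms are not claimed to be uniform as $|\alpha|$ approaches $0$ or $1$. With three or more particles the seagull vertex also generates a three-body force. The commutative limit in those sectors remains open.

\end{document}
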